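# Compensation instead of deterrence: gap-free mechanism design via differential privacy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nissim, Smorodinsky and Tennenholtz approximately implement any insensitive objective, without money, by occasionally restricting how agents may react to the outcome. Their error bound and its later refinement depend on a gap between types and become vacuous as types get close. We replace the gap by a new parameter, the compensation cost $\kappa$, and obtain exact truthfulness with error $O(\sqrt{d\kappa\ln|S|/n})$ for arbitrary type spaces. The new parameter is never worse than the old one. In both original applications it is at most 3, whereas the old one is quadratic in the grid size. We prove a lower bound that matches up to $O(\sqrt{\ln|S|})$ in every symmetric private-values environment, and we show that the logarithm is necessary in general. For $K\ge2$ facilities on an interval, we show that the optimal error is $\Theta(n^{-1/2})$.

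## 1. Model and previous results

We use the model of Nissim, Smorodinsky and Tennenholtz [NST], but allow infinite type spaces. There are $n$ agents and a finite set $S$ of alternatives, with $|S|\ge2$. Agent $i$ has an arbitrary type set $T_i$, a finite reaction set $R_i$, and a real-valued utility $u_i(t,s,r)$, where $t\in T=\prod_iT_i$. *Reactions are private* if her optimal reactions do not depend on $t_{-i}$. *Values are private* if $u_i$ does not depend on $t_{-i}$.

A mechanism maps reports to a random alternative and a nonempty menu of reactions for each agent. Reports are disclosed, and each agent picks her best reaction from her menu. There are no payments. The mechanism is *$q$-imposing* if, at every profile, each agent's menu is restricted with probability at most $q$.

An objective $F:T\times S\to[0,1]$ is *$d$-sensitive* if changing one type changes each $F(t,s)$ by at most $d/n$. The *error* of a truthful mechanism is
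$$\sup_t\Big(\max_sF(t,s)-\mathbb E\,F(t,s)\Big).$$

**The known general bound.** Suppose that type sets are finite and utilities lie in $[0,1]$. Let $r_i(t,s)$ be an optimal reaction. Let $P$ be a distribution giving probability at least $\tilde p$ to each member of a set $\tilde S\subseteq S$. The *gap* is
$$\gamma=\min_{i,\ t,\ b\ne t_i}\ \max_{s\in\tilde S}\big[u_i(t,s,r_i(t,s))-u_i(t,s,r_i((b,t_{-i}),s))\big].$$
(We maximize over $\tilde S$, as Lemma 4 of [NST] requires.) If $\gamma>0$, the main theorem of [NST] gives, for large $n$, error
$$6\sqrt{\frac{d}{\tilde p\gamma n}\ln\frac{n\tilde p\gamma|S|}{2d}}. \tag{1}$$
Truth-telling is an ex-post Nash equilibrium, and it is strictly dominant when reactions are private. The construction mixes the exponential mechanism of McSherry and Talwar [MT] with a *commitment mechanism*, which draws $s\sim P$ and forces the reactions that are optimal for the reports.

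The best general bound I know of is
$$O\left(\sqrt{\frac{d\ln|S|}{\tilde p\gamma n}}\right). \tag{2}$$
Pai and Roth [PR] state it for average welfare and uniform $P$. The argument is the same in general, so I regard (2) as known.

Later uses of the method [NOS, HuK] retain the gap. Huh and Kandasamy [HuK, §4.4] note that for continuous types their construction gives only approximate incentive compatibility.

**Facility location.** For $K$ facilities on $[0,1]$, [NST] obtain additive error $32\sqrt{K+1}\,n^{-1/3}\ln n$, in undominated strategies only. Multiplicative guarantees include $4K$ with imposition [FT] and $2K$ without imposition for $K=2,3$ [J]. These guarantees do not imply vanishing additive error.

## 2. New results

Commitment deters a lie by making its cost exceed its benefit, which fails for nearby types. We also allow reactions to be used to *cancel* the benefit. The following parameter measures the cheapest combination of the two.

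### The compensation cost

An *option* for agent $i$ is a pair $(s,r)$, meaning that $r\in R_i$ is forced, or a pair $(s,*)$, meaning that she reacts freely. Let $O_i$ be the set of options. Put $u_i(t,s,*)=\max_ru_i(t,s,r)$, and extend $u_i(t,\cdot)$ linearly to $\mathbb R^{O_i}$.

For $y\in\mathbb R^{O_i}$, let $\bar y\in\mathbb R^S$ be its marginal. For $x\in\mathbb R^S$, let $x^*$ put weight $x_s$ on $(s,*)$. We write $\mathbf e_s$ for a unit vector and $|\nu|$ for the total mass of $\nu\ge0$.

Fix the other agents' reports $b_{-i}$. A map $y:T_i\to\mathbb R^{O_i}$ is *incentive compatible* (IC) if
$$u_i(t,y(t_i))\ge u_i(t,y(b))\qquad\text{for all }b\in T_i.$$
In the *ex-post version* this is required for all $t$ with $t_{-i}=b_{-i}$. In the *dominant-strategy version*, used when reactions are private, it is required for all $t\in T$. Fix either version; "truthful" refers to that version. The two coincide for private values. IC maps form a convex cone that contains all constant maps.

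**Definition.** A vector $\nu\in\mathbb R_+^S$ *pays for* $f:T_i\to\mathbb R^S$ if there is a witness $z:T_i\to\mathbb R_+^{O_i}$ such that
$$\overline{z(b)}=\nu\ \text{ for every }b,\qquad\text{and}\qquad b\mapsto f(b)^*+z(b)\ \text{ is IC}.$$
It is a *budget for $(s,s')$* if it pays for $b\mapsto g(b)(\mathbf e_s-\mathbf e_{s'})$ for every $i$, every $b_{-i}$ and every $g:T_i\to[0,1]$. The *compensation cost* is
$$\kappa=\max_{s,s'}\ \inf\{|\nu|:\nu\text{ is a budget for }(s,s')\}\in[0,\infty].$$

Thus a budget is a side lottery that keeps an agent honest when she can shift one unit of mass between two alternatives. The parameter $\kappa$ does not depend on $F$.

We use three elementary facts about the set of pairs $(\nu,f)$ such that $\nu$ pays for $f$.

- **(P1)** It is a convex cone, since witnesses can be added and scaled.
- **(P2)** It is preserved by adding a constant to $f$, and by increasing $\nu$ (pad $z$ with free options).
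- **(P3)** It is closed under pointwise limits of sequences. Indeed, the witnesses lie in a product of compact intervals, and any cluster point is a witness for the limit.

In particular, the infimum defining $\kappa$ is attained when it is finite.

### The improved main theorem

**Theorem 1.** Suppose $\kappa\le k$, where $0<k<\infty$. Let $F$ be $d$-sensitive, and put $q=\sqrt{2dk\ln|S|/n}$. There is a truthful $q$-imposing mechanism with error at most
$$\sqrt{\frac{8dk\ln|S|}{n}}+\frac{d\ln|S|}{n}.$$
The second term can be omitted if $k\ge1/2$.

**Proposition 2.**

(a) Under the hypotheses of (1), $\kappa\le1/(\tilde p\gamma)$.

(b) Suppose every agent has an *outside option*, that is, a reaction whose utility does not depend on $s$. Then $\kappa\le2$.

(c) Suppose an alternative is a list of $K\ge2$ projects from a finite set, a reaction selects one listed project, and utility depends only on $t$ and the selected project. Then $\kappa\le3$.

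Parts (b) and (c) make no further assumption on types or utilities.

When $\gamma>0$, mixing in the commitment mechanism with arbitrarily small probability makes truthfulness strict. So Theorem 1 implies (1) and (2), with the same solution concepts. It also covers continuous type spaces and discontinuous objectives, where those bounds say nothing.

### Optimality

Fix $d>0$ and a private-values environment in which all agents share a type set $\Theta$, a reaction set and a utility function. These and $S$ do not depend on $n$. Let $L_n$ be the infimum of those $\beta$ for which every $d$-sensitive objective has a truthful $\beta$-imposing mechanism with error at most $\beta$.

**Theorem 3.** In every such environment,
$$\sqrt{d\kappa/48}\ \le\ \liminf_{n\to\infty}\sqrt n\,L_n\ \le\ \limsup_{n\to\infty}\sqrt n\,L_n\ \le\ \sqrt{8d\kappa\ln|S|}.$$
If $\Theta$ is finite and $\kappa=\infty$, there is $c>0$ such that, for all large $n$, some $d$-sensitive objective forces error at least $c$ on every truthful mechanism, however imposing.

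So for finite $\Theta$, the condition $\kappa<\infty$ is necessary and sufficient for all insensitive objectives to be implementable with vanishing error.

**Theorem 4.** Let $h,\ell\ge1$ be integers, $0<\gamma\le1$, $d\ge1$ and $n\ge16dh\ell/\gamma$. There are a private-values environment with $|S|=2^h+\ell$, $\tilde p=1/\ell$ and gap $\gamma$, and a $d$-sensitive objective, for which every truthful mechanism, however imposing, has error at least
$$\frac18\sqrt{\frac{dh}{\tilde p\gamma n}}.$$

If $\ell\le2^h$, then $h\ge\frac12\log_2|S|$. Hence the logarithm in Theorem 1 is necessary. Moreover, (2) is tight in its own parameters, so any improvement beyond a constant factor requires a new parameter.

### Applications

In facility location, agents have private positions in $[0,1]$ and the mechanism opens $K$ facilities. Each agent receives a nonempty menu of open facilities and travels to the nearest one in it. In the next theorem, error means the expected average distance *actually travelled* minus the optimal average distance.

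**Theorem 5.** For all $K\ge2$ and all $n$, there is a $(3/\sqrt n)$-imposing mechanism in which truth-telling is strictly dominant and the error is at most $3/\sqrt n$. For each fixed $K\ge2$, every truthful mechanism has error $\Omega(1/\sqrt n)$.

The table covers the applications in [NST].

| Problem | Previous error | New error |
|---|---|---|
| Digital goods, $m+1$ prices, $N$ cohorts | $O(m\sqrt{\ln m/N})$, by (2) | $4\sqrt{\ln(m+1)/N}$ |
| $K\ge2$ facilities, $m+1$ grid points | $O(m\sqrt{K\ln m/n})$, by (2) | $\sqrt{24K\ln(m+1)/n}$ |
| $K\ge2$ facilities on $[0,1]$ | $O(\sqrt K\,n^{-1/3}\ln n)$, undominated strategies | $3/\sqrt n$, strictly dominant strategies |

The first row uses Proposition 2(b), with "Not buy" as the outside option and $d/n=1/N$. The second uses Proposition 2(c), and holds in any metric space of diameter at most 1. Neither needs discrete types. As in [NST], these two rows evaluate $F$ at free reactions; counting the imposed reactions adds at most $q$.

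## 3. Proofs of Theorem 1 and Proposition 2

A rule $p:T\to\Delta(S)$ is *$\epsilon$-differentially private* if $p_s(t)\le e^\epsilon p_s(t')$ for all $s$ whenever $t,t'$ differ in one coordinate. The main step is a black-box conversion.

**Lemma 6.** Suppose $\kappa\le k$ with $k>0$, the rule $p$ is $\epsilon$-differentially private, and $q=k(e^\epsilon-1)<1$. There is a truthful $q$-imposing mechanism whose distribution $x(t)$ on $S$ is $\epsilon$-differentially private and satisfies $x(t)\ge(1-q)p(t)$.

The side lottery we need depends on which alternatives are likely, and hence on the reports. It therefore creates new incentives, which must be paid for in turn. A geometric series, of the kind used in PageRank, handles this for all agents at once.

*Proof.* Fix $o\in S$. For each $s$, choose a budget $\nu^s$ for $(s,o)$ of mass exactly $k$, using (P2). Let $Q$ be the stochastic matrix with rows $\nu^s/k$. Treating distributions as row vectors, define
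$$x(t)=(1-q)\sum_{j\ge0}q^j\,p(t)Q^j.$$
This is a probability distribution, and
$$x(t)=(1-q)p(t)+q\,x(t)Q. \tag{3}$$
It is a fixed nonnegative linear image of $p(t)$, so $x$ is $\epsilon$-differentially private.

Fix $i$ and $b_{-i}$, and abbreviate $x(b,b_{-i})$ to $x(b)$. Put
$$x^-_s=\inf_bx_s(b),\qquad w_s=\sup_bx_s(b)-x_s^-.$$
Then $x_s(b)=x_s^-+w_sg_s(b)$ for some $g_s:T_i\to[0,1]$. Privacy gives $w_s\le(e^\epsilon-1)x_s^-$.

Let $z^s$ witness that $\nu^s$ pays for $g_s(\cdot)(\mathbf e_s-\mathbf e_o)$, and put $\zeta=\sum_sw_s\nu^s$. By (3), for every $b$,
$$\zeta=k\,wQ\ \le\ q\,x(b)Q\ \le\ x(b). \tag{4}$$
Define agent $i$'s lottery over options by
$$y_i(b)=(x(b)-\zeta)^*+\sum_sw_sz^s(b).$$
It is nonnegative by (4), and its marginal is $x(b)$. Its forced options have mass at most $|\zeta|\le q$.

The sum $\sum_sw_sg_s(b)=1-|x^-|$ does not depend on $b$. Therefore
$$y_i(b)=\big(x^-+(1-|x^-|)\mathbf e_o-\zeta\big)^*+\sum_sw_s\Big[g_s(b)(\mathbf e_s-\mathbf e_o)^*+z^s(b)\Big].$$
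This is a constant plus a nonnegative combination of IC maps, so $y_i$ is IC.

At each report profile, all agents' lotteries have the same marginal $x$. The mechanism draws $s$ from $x$, and then draws each agent's option from her lottery conditioned on $s$. ∎

**Proof of Theorem 1.** If $q\ge1$, a constant mechanism suffices. Otherwise put $\epsilon=\ln(1+q/k)$ and $\eta=n\epsilon/(2d)$. Let $p_s(t)\propto e^{\eta F(t,s)}$ be the exponential mechanism [MT].

Changing one type changes each weight, and the sum of the weights, by a factor of at most $e^{\epsilon/2}$. So $p$ is $\epsilon$-differentially private. Writing $H$ for entropy,
$$\eta\,\mathbb E_{p(t)}F(t,s)+H(p(t))=\ln\sum_se^{\eta F(t,s)}\ge\eta\max_sF(t,s).$$
Hence $p$ has error at most $\ln|S|/\eta$.

Apply Lemma 6. Since $\ln(1+a)\ge2a/(2+a)$ for $a\ge0$, we have $1/\epsilon\le k/q+1/2$. The resulting error is at most
$$q+(1-q)\frac{2d\ln|S|}{n}\Big(\frac kq+\frac12\Big)\ \le\ 2q+(1-2k)\frac{d\ln|S|}{n}.\qquad∎$$

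**Proof of Proposition 2.** For (a), take $\nu=P/(\tilde p\gamma)$, and let $z(b)$ force $r_i((b,b_{-i}),s)$ at each $s$. Any lie loses at least 1 in $z$ and gains at most 1 in $g(b)(\mathbf e_s-\mathbf e_{s'})^*$. With private reactions, the forced reactions can be chosen independently of $b_{-i}$, so the same holds in the dominant-strategy version.

For (b) and (c), call two alternatives *linked* if every agent has an option at each of them such that the two options have equal utility at all $t$. We claim that if $s=s^0,\dots,s^h=s'$ is a chain of linked alternatives, then $\sum_j\mathbf e_{s^j}$ is a budget for $(s,s')$.

Let $\omega_j^+$ at $s^j$ and $\omega_{j+1}^-$ at $s^{j+1}$ be the options of equal utility. Put $\omega_0^-=(s,*)$ and $\omega_h^+=(s',*)$. Identifying options with unit vectors, set
$$z(b)=\sum_{j=0}^h\big[(1-g(b))\,\omega_j^-+g(b)\,\omega_j^+\big].$$
In the utility of $g(b)(\mathbf e_s-\mathbf e_{s'})^*+z(b)$, the coefficient of $g(b)$ is
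$$u_i(t,s,*)-u_i(t,s',*)+\sum_{j=0}^h\big[u_i(t,\omega_j^+)-u_i(t,\omega_j^-)\big],$$
which telescopes to zero. The utility is thus independent of the report, which proves the claim.

In (b), any two alternatives are linked. In (c), both $s$ and $s'$ are linked to a list containing one project from each. ∎

## 4. Proof of Theorem 3

The upper bound follows from Theorem 1 by letting $k\downarrow\kappa$. For the lower bounds, we extract a budget from any sequence of accurate mechanisms.

If $|\Theta|=1$, then $\kappa=0$. Assume for now that $2\le|\Theta|<\infty$. Fix distinct alternatives $a,a'$ and distinct types $\theta_0,\theta_1$.

Suppose that, along an infinite sequence of $n$, every $d$-sensitive objective has a truthful mechanism with error at most $\beta=\beta_n$, where $0<\beta_n\to0$. Put $w=\lceil4\beta n/d\rceil$, so $w=o(n)$. Throughout, $n$ is large.

**Step 1: the objective.** Let $G=\{0,1\}^\Theta$, $\Theta'=\Theta\setminus\{\theta_0\}$ and $m=\lfloor n/(4|G||\Theta'|)\rfloor$. For each $g\in G$, form a group of $m|\Theta'|$ agents, and set $g_i=g$ for its members. The remaining agents, at least $3n/4$ of them, form a *balancing group*. For them, $g_i$ is the indicator of $\theta_1$.

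Put $\sigma(t)=\sum_ig_i(t_i)-\lfloor n/2\rfloor$. Writing $v_+=\max(v,0)$, define
$$F(t,a)=\Big(1-\tfrac dn(-\sigma(t))_+\Big)_+,\qquad F(t,a')=\Big(1-\tfrac dn\,\sigma(t)_+\Big)_+,$$
and $F(t,s)=0$ for other $s$. This objective is $d$-sensitive, and its maximum over $S$ is always 1.

Take a truthful mechanism for $F$ with error at most $\beta$. It has three properties:

- It leaves $\{a,a'\}$ with probability at most $\beta$.
- When $\sigma=w$, it chooses $a$ with probability at least $3/4$.
- When $\sigma=-w$, it chooses $a'$ with probability at least $3/4$.

Replace each restricted menu by a single reaction in it that is best for the reported type. This preserves truthful utilities and cannot help a liar. Then average the mechanism over permutations within groups. Both operations preserve truthfulness and the bounds on error and imposition.

**Step 2: averaging over the other agents.** For $H\in\{0,\dots,m\}^{G\times\Theta'}$ and an integer $|j|\le w$, define an *$(H,j)$-profile* as follows. Group $g$ has $H_{g,\theta}$ agents of each type $\theta\in\Theta'$, and its other members have type $\theta_0$. The balancing group has only types $\theta_0$ and $\theta_1$, in the numbers that make $\sigma=j$.

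Such profiles exist, because the required number of balancing agents of type $\theta_1$ lies in $[n/4-1-w,\ n/2+w]$. By symmetry, all $(H,j)$-profiles induce the same distribution $x(H,j)$ on $S$.

Let $H$ be uniform on $\{0,\dots,m-1\}^{G\times\Theta'}$, and let $J$ be independent and uniform on $\{-w,\dots,w-1\}$. Put
$$\psi_j=\mathbb E\,x(H,j),\qquad \phi_0=\mathbb E\,\psi_J,\qquad\phi_1=\mathbb E\,\psi_{J+1}.$$
Then $2w(\phi_1-\phi_0)=\psi_w-\psi_{-w}$. By Step 1, after passing to a subsequence,
$$\psi_w-\psi_{-w}\to\rho\,(\mathbf e_a-\mathbf e_{a'})\qquad\text{for some }\rho\ge1/2.$$

Fix $g\in G$ and an agent $i$ in group $g$. Draw an $(H,J+g(\theta_0))$-profile in which $i$ has type $\theta_0$. This is possible because all entries of $H$ are below $m$. Let $y_g(b)$ be her expected lottery over options when she reports $b$ against the other agents of this profile. The map $y_g$ is an average of IC maps, so it is IC.

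Her report $b$ produces an $(H+\mathbf e_{g,b},\,J+g(b))$-profile, where $\mathbf e_{g,\theta_0}=0$. The laws of $H$ and $H+\mathbf e_{g,b}$ are within total variation distance $1/m$. Hence
$$\big\|\overline{y_g(b)}-\phi_{g(b)}\big\|_\infty\le1/m. \tag{5}$$
Since $w/m\to0$, it follows that
$$f_g(b):=2w\big(\overline{y_g(b)}-\phi_0\big)\ \longrightarrow\ \rho\,g(b)(\mathbf e_a-\mathbf e_{a'}). \tag{6}$$

**Step 3: paying for $f_g$.** Suppose that $\mu_s$ bounds the forced mass of $y_g(b)$ at $s$, for all $g,b,s$. Then
$$z(b)=y_g(b)+\big(\mu-\overline{y_g(b)}\big)^*$$
is nonnegative and has marginal $\mu$. Also $\overline{y_g(b)}^{\,*}+z(b)=y_g(b)+\mu^*$ is IC. By (P1) and (P2), the vector $2w\mu$ pays for every $f_g$.

**Step 4: the last assertion of the theorem.** We may always take $\mu=(1,\dots,1)$. As $\Theta$ is finite, the maps paid for by some vector form a projection of a polyhedral cone, and hence a closed cone. By (6), each map $g(\cdot)(\mathbf e_a-\mathbf e_{a'})$ with $g\in G$ is paid for by some $\nu_g$.

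The sum $\sum_g\nu_g$ pays for all these maps, and by convexity for all $[0,1]$-valued $g$. So it is a budget. Since $a,a'$ were arbitrary, vanishing error along any infinite sequence of $n$ implies $\kappa<\infty$.

**Step 5: the quantitative bound.** We may assume $\liminf\sqrt nL_n$ is finite. Let $B$ exceed it. We can then take $\beta=B/\sqrt n$ and assume the mechanisms are $\beta$-imposing. By (5), a valid choice in Step 3 is
$$\mu_a=\mu_{a'}=\beta,\qquad \mu_s=\frac1m+\frac1{2w}\sum_{j=-w}^w\psi_j(s)\quad\text{for }s\ne a,a'.$$
By Step 1,
$$|2w\mu|\le(6w+1)\beta+2w|S|/m\ \longrightarrow\ 24B^2/d.$$
Pass to a subsequence on which $2w\mu$ converges to some $\nu$. By (6), (P3) and (P1), $\nu/\rho$ is a budget for $(a,a')$. Its mass is at most $48B^2/d$. Hence $\kappa\le48B^2/d$, as required.

**Step 6: infinite $\Theta$.** Again let $B>\liminf\sqrt nL_n$, and let $\Theta_0\subset\Theta$ be finite and nonempty. A $d$-sensitive objective on $\Theta_0^n$ extends to $\Theta^n$ through a retraction $\Theta\to\Theta_0$, and truthful mechanisms restrict to $\Theta_0^n$. So by Step 5, the environment restricted to $\Theta_0$ has a budget for $(a,a')$ of mass at most $48B^2/d$.

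The sets of such budgets are compact, and they shrink as $\Theta_0$ grows. Hence some $\nu$ belongs to all of them.

Now fix $g:\Theta\to[0,1]$. The nonnegative maps $z$ with constant marginal $\nu$ form a compact space in the product topology. Each IC inequality is a closed condition, and any finitely many of them can be satisfied together. Therefore all of them can be, and $\nu$ is a budget for $\Theta$. ∎

## 5. Proof of Theorem 4

We use a hypercube argument in the style of Assouad's lemma. Epasto et al. [EMMZ] prove a related logarithmic lower bound for Lipschitz soft-max functions.

Put
$$\rho=\sqrt{\frac{dh\ell}{\gamma n}}\le\frac14,\qquad w_0=\frac{\rho n}{dh}=\frac{\ell}{\gamma\rho}\ge1,\qquad w=\lfloor w_0\rfloor,\qquad m=\ell\Big\lfloor\frac n{h\ell}\Big\rfloor.$$
Then $w_0/2\le w\le n/(4h)\le m/2$.

**The instance.** Let $S=\{0,1\}^h\cup\tilde S$, where $\tilde S$ consists of $\ell$ further alternatives, called audits. Types and reactions are bits. Agent $i$ has an issue $j(i)\in\{1,\dots,h\}$ and an audit $c(i)\in\tilde S$.

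Each issue has $m$ *active* agents, $m/\ell$ for each audit. The remaining agents are assigned arbitrarily and are held at type 0 below. Set
$$u_i(t_i,s,r)=\begin{cases}\mathbf 1[s_{j(i)}\ne t_i]&\text{if }s\in\{0,1\}^h,\\ \gamma\,\mathbf 1[r=t_i]&\text{if }s=c(i),\\0&\text{otherwise.}\end{cases}$$
The gap is $\gamma$, and the uniform distribution on $\tilde S$ has $\tilde p=1/\ell$.

Let $N_j(t)$ be the number of active type-1 agents on issue $j$, capped at $w$. Define $F=0$ on audits, and
$$F(t,s)=1-\frac dn\sum_j|N_j(t)-ws_j|\qquad\text{for }s\in\{0,1\}^h.$$
This objective is $d$-sensitive and is at least $3/4$ on the cube. So a truthful mechanism with error $\beta$ chooses an audit with probability at most $2\beta$.

**Incentives.** Let $\hat s=s$ on the cube and $\hat s=0$ on audits, and put $a_j(t)=\Pr_t[\hat s_j=1]$. Suppose $t'$ arises from $t$ by changing an agent $i$ on issue $j$ from type 0 to type 1. Her incentive constraint at $t$ gives
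$$a_j(t')-a_j(t)\le\gamma\Pr\nolimits_t[s=c(i)]. \tag{7}$$

For $v\in\{0,1\}^h$, let $\mathcal D_v$ be the following distribution on profiles. Independently for each issue $j$, a uniformly random set of $wv_j$ active agents has type 1. Everyone else has type 0. Put $A_j(v)=\mathbb E_{\mathcal D_v}a_j$.

If $v_j=0$, we pass from $\mathcal D_v$ to $\mathcal D_{v+\mathbf e_j}$ in $w$ steps. Each step flips a uniformly random active type-0 agent on issue $j$. There are always at least $m/2$ candidates, so given the current profile, each audit equals $c(i)$ with probability at most $2/\ell$. By (7),
$$A_j(v+\mathbf e_j)-A_j(v)\le4w\gamma\beta/\ell.$$

**Accuracy.** Under $\mathcal D_v$ the optimum is 1, and the loss at $s$ is at least $dw/n$ times the Hamming distance between $\hat s$ and $v$. Average over uniform $v$, pairing $v$ with $v+\mathbf e_j$ for coordinate $j$. This gives
$$\beta\ge\frac{dwh}{2n}\Big(1-\frac{4w\gamma\beta}{\ell}\Big).$$
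If the bracket is at least $1/2$, then $\beta\ge dwh/(4n)\ge\rho/8$. Otherwise $\beta>\ell/(8w\gamma)\ge\rho/8$. ∎

## 6. Proof of Theorem 5

### Upper bound

Theorem 1, with facilities on a grid of spacing $1/n$, already gives exact truthfulness and error $O(\sqrt{K\ln n/n})$. To remove the factor $K\ln n$, we use the fact that the objective is welfare.

We apply Vickrey–Clarke–Groves (VCG) payments to a regularized objective, as Huang and Kannan [HK] do with entropy. We bound the payments by the standard stability argument for regularized minimization [BE]. We then simulate them by degraded service, in the spirit of money burning [HR].

**A regularized VCG rule.** Restrict facilities to a finite grid of mesh $\delta$. Let $\mathcal C$ be the convex hull of the functions $t\mapsto\operatorname{dist}(t,s)$, over all placements $s$ of $K$ facilities on the grid. Each $c\in\mathcal C$ is the expected cost function of a lottery over placements.

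Use the Hilbert norm $\|c\|^2=c(0)^2+\int_0^1c'(t)^2\,dt$. Then $\|c\|^2\le2$ on $\mathcal C$. By Cauchy–Schwarz, $|f(t)|\le\sqrt2\,\|f\|$ for every $f$ in the span of $\mathcal C$.

Put $\lambda=\sqrt{2n}$. Given reports $b$, let $\hat c$ minimize
$$\Phi(c)=\sum_jc(b_j)+\tfrac\lambda2\|c\|^2$$
over $\mathcal C$. Let $c^i$ minimize $\Phi_i(c)=\Phi(c)-c(b_i)$, and define $\pi_i=\Phi_i(\hat c)-\Phi_i(c^i)\ge0$.

The function $\Phi_i$ does not depend on $b_i$, and the report $b_i=t_i$ makes $\hat c$ minimize $c(t_i)+\Phi_i(c)$. So the truthful report minimizes $\hat c(t_i)+\pi_i$.

Let $D=\|c^i-\hat c\|$. Strong convexity gives $\Phi(c^i)\ge\Phi(\hat c)+\lambda D^2/2$. Hence
$$\pi_i\le c^i(b_i)-\hat c(b_i)-\tfrac\lambda2D^2\le\sqrt2D-\tfrac\lambda2D^2\le\frac1\lambda.$$

**Simulating the payments.** Consider the side lottery that opens $\{0,1\}$ or $\{0,\frac12\}$ with equal probability. Extra facilities duplicate these locations. An agent at $t$ can be treated in two ways.

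- *Cheap:* she chooses freely at $\{0,1\}$ and is sent to $\frac12$ at $\{0,\frac12\}$. Her expected cost is $\frac12\min(t,1-t)+\frac12|t-\frac12|=\frac14$.
- *Expensive:* she is sent to $1$ at $\{0,1\}$ and to $0$ at $\{0,\frac12\}$. Her expected cost is $\frac12$.

Neither cost depends on $t$.

Put $q=4/(\lambda+4)$. With probability $1-q$, run the lottery $\hat c$ without restrictions. With probability $q$, run the side lottery, giving agent $i$ the expensive treatment with probability $\lambda\pi_i\in[0,1]$. Since $q\lambda/4=1-q$, her expected cost is
$$(1-q)\big(\hat c(t_i)+\pi_i\big)+q/4.$$
The mechanism is therefore truthful. The regularizer lies in $[0,\lambda]$, so the error is at most
$$\delta+\lambda/n+q/2\le\delta+\sqrt{8/n}.$$
The imposition probability is at most $q<\sqrt{8/n}$.

Finally, with a small probability $\tau$, instead open facilities at two independent uniform points and send each agent to the one nearest her report. Here a lie never helps. It strictly hurts when the midpoint falls strictly between the report and the true position, which has positive probability. Taking $\delta$ and $\tau$ small proves the upper bound.

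### Lower bound

Consider a truthful mechanism with error $\beta$. By averaging over permutations, assume it treats agents symmetrically. Rescale the interval to $[0,K]$, so that the expected total cost exceeds the optimum by at most $\Lambda=K\beta n$.

Put $w=\lfloor4\Lambda\rfloor+1$ and $m=\lfloor(n-5w)/(2K)\rfloor$. We may assume that $n$ is large and that $\beta$ is below a small constant depending on $K$. Then
$$m\ge n/(4K),\qquad 2K(5w+2K)\le m/2. \tag{8}$$

Consider the following profiles:

- There are $m$ *base* agents at each of $0$ and $K$, and $2m$ at each of $1,\dots,K-1$.
- There are $2w$ further agents at $0$.
- There are $3w$ *swing* agents, each at $K-\frac13$ or at $K$.
- The remaining agents, fewer than $2K$, are at $1$.

**Near-optimal placements.** For a placement $s$, let
$$D_j=\operatorname{dist}(j,s),\qquad I=\sum_{j=1}^{K-1}D_j,\qquad X=D_0+D_K+2I-1.$$
With free reactions, the base agents have total cost $m(1+X)$.

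Two of the integers $0,\dots,K$ share a nearest facility. If they are $0$ and $K$, then $\max(D_0,D_K)\ge K/2\ge1$. Otherwise their two distances sum to at least 1. In both cases $\max(D_0,D_K)+I\ge1$, and so $X\ge\min(D_0,D_K)+I\ge0$.

Let $s^0=\{0,\dots,K-1\}$, $s^1=\{1,\dots,K\}$ and $\xi=\mathbf 1[D_K\le D_0]$. Every point of $s^\xi$ is within $X$ of a facility. If $X<\frac12$, these $K$ facilities are distinct and so exhaust $s$. If $X\ge\frac12$, all distances are at most $K\le2KX$. In both cases the Hausdorff distance satisfies
$$d_H(s,s^\xi)\le2KX. \tag{9}$$

For an agent $i$ reporting $K$, let $\eta_i\ge0$ be the distance between the rightmost facility and the rightmost facility in her menu. Let $C(\cdot)$ denote total cost with free reactions. By (8) and (9), the realized total cost is at least
$$C(s^\xi)+mX/2+\sum_{i\text{ at }K}\eta_i.$$
The optimum is at most $\min(C(s^0),C(s^1))$. Using symmetry among the agents at $K$, we get at every profile considered
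$$\mathbb EX\le2\Lambda/m,\qquad\mathbb E\eta_i\le\Lambda/m. \tag{10}$$

When all swing agents are at $K-\frac13$, we have $C(s^1)-C(s^0)=w$, so $\mathbb E\xi\le\frac14$. When all are at $K$, we have $C(s^0)-C(s^1)=w$, so $\mathbb E\xi\ge\frac34$.

**Incentives.** Move the swing agents to $K$ one at a time. Write $\mathbb E$ and $\mathbb E'$ for expectations before and after agent $i$ moves. By (9), her truthful cost at $K-\frac13$ is at least
$$\tfrac23-\tfrac13\mathbb E\xi-2K\,\mathbb EX.$$
If she reports $K$ and uses the rightmost facility in her menu, her cost is at most
$$\tfrac23-\tfrac13\mathbb E'\xi+2K\,\mathbb E'X+\mathbb E'\eta_i.$$
Truthfulness and (10) give $\mathbb E'\xi-\mathbb E\xi\le3(8K+1)\Lambda/m$. Summing over the $3w$ moves,
$$\frac12\le\frac{9(8K+1)\,w\Lambda}{m}\le36K^2(8K+1)\,\beta\,(4K\beta n+1).$$
Hence $\beta=\Omega(n^{-1/2})$ for fixed $K$. ∎

## 7. Scope

Theorem 3 is proved for private values, and its quantitative part counts imposition as well as error. It leaves a factor of order $\sqrt{\ln|S|}$ undetermined in an individual environment; Theorem 4 shows that this factor is needed in the worst case. As in [NST], no claim of computational efficiency is made.
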